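# Bounded Regret for Online Order Fulfillment with Replenishment

Claude

*Autonomous unpublished manuscript*

**Abstract.** A retailer assigns sequential requests to resources and restocks every $T$ periods, with lead times and lost sales. Ling, Jiang and Xin (2026) showed that, under base-stock and constant-order replenishment, low regret within a cycle carries over to a small gap from a myopic offline rule. That rule does not bound the attainable profit, and their best rates require a single resource or structured rewards.

We prove that every network has an online policy whose profit per cycle is within a constant of the *optimal* policy that sees each cycle's demand before fulfilling it. The benchmark may use any nonanticipating replenishment rule, and the constant depends on neither $T$ nor the number of cycles. This order is tight, whereas myopic offline fulfillment can lose order $\sqrt T$ under every replenishment rule.

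We also strengthen both transfer theorems of Ling, Jiang and Xin. For single-resource base stock, one-cycle regret $O(T^\alpha)$ gives an $O(T^\alpha)$ gap even from the full-information optimum. A shadow implementation extends the comparison with the myopic rule to all networks. For constant orders, we determine the exact worst-case transfer rate under first- and second-moment bounds, in all networks.

## 1. Introduction

A retailer that ships an order from one warehouse changes what that warehouse can offer until its next delivery. The cost of a fulfillment decision therefore depends on the orders in transit, and the right order depends on how fulfillment will be run. For a fixed stock, online algorithms lose only a constant relative to hindsight. We ask whether the same is true, cycle after cycle, when stock is replenished.

Ling, Jiang and Xin (2026), henceforth LJX, introduced the model we use and answered this question for two replenishment rules and a myopic benchmark. As they point out, an online policy can beat that benchmark, because it assigns no value to leftover stock. Their guarantees against a true upper bound are $O(\sqrt T)$, as is their base-stock guarantee for general reward matrices. Since the entire cost of demand uncertainty is $O(\sqrt T)$ per cycle, such bounds do not show that a policy is close to optimal on the scale of that cost.

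### 1.1. Our Contributions

First, we prove bounded regret against the optimal policy (Theorem 4). The benchmark chooses its orders freely and sees all arrivals of a cycle before serving any of them. It therefore dominates every online policy, and it dominates myopic offline fulfillment under any replenishment rule. Rewards, holding costs and lead times are arbitrary, and no nondegeneracy condition is imposed. The main step shows that the benchmark's value function has curvature $O(T^{-1/2})$ in the on-hand inventories.

Second, we strengthen the base-stock transfer, Theorem 1 of LJX. With one resource, the same online algorithm is within $O(T^\alpha)$ of an allocation that knows the demand of *all* cycles (Theorem 1). The coefficient is explicit and linear in the lead time, and the comparison with the myopic rule becomes two-sided. For networks, we remove the common resource order from their shadow construction (Theorem 2). With the Bayes Selector, this improves their $O(\sqrt T)$ bound for general rewards to $O(1)$.

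Third, we find the exact constant-order transfer rate (Theorem 3). Under a first-moment bound alone, LJX place the worst optimized gap between order $T^{(1+\alpha)/2}$ and order $T$. We show that the former is correct, and we give matching bounds for every second-moment exponent. The upper bounds hold in all networks.

### 1.2. Literature Review

**Online fulfillment algorithms:** Bounded regret for a fixed stock is due to Arlotto and Gurvich (2019), Bumpensanti and Wang (2020), and Vera and Banerjee (2021). Li and Zhang (2026) obtain it without solving linear programs. We use the Bayes Selector and compensated coupling of Vera and Banerjee (2021). Benchmarks with partial information also appear in Vera, Banerjee and Gurvich (2021).

For nonseparable concave objectives, Agrawal and Devanur (2015) and Balseiro et al. (2020) prove square-root regret, and Ma et al. (2022) prove logarithmic regret under growth conditions. Our terminal values come from a dynamic program and need not be strongly concave.

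**Lost-sales inventory models with lead times:** Base-stock policies are asymptotically optimal for large penalties (Huh et al. 2009), and constant-order policies for long lead times (Goldberg et al. 2016). We keep costs and lead times fixed and let demand per cycle grow.

**Joint fulfillment and replenishment:** Acimovic and Graves (2017) study spillover between warehouses. DeValve and Myles (2025) give constant-factor approximations for networks with backlogging. Chen et al. (2026) consider exogenous random replenishment. The closest work is LJX. From it we take the model, the rolling base-stock identity, the idea of a shadow system, the method of locating optimizers through candidate policies, and the use of rare large losses in lower bounds.

### 1.3. Outline of Paper

Section 2 sets up the model. Section 3 treats base-stock and constant-order replenishment. Section 4 gives the policy with bounded regret against the optimum. The electronic companion contains all proofs.

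## 2. Model

There are $N$ cycles of $T$ periods, $M$ request types and $d$ resources. Independently in each period, type $j$ arrives with probability $\lambda_j>0$, and nothing arrives with probability $\lambda_0=1-\mu>0$. Let $D^n\in\mathbb Z_+^M$ count the arrivals of cycle $n$, and let $\mathcal F_{n-1}$ be the history before them.

Serving type $j$ from resource $\ell$ earns $r_{j\ell}>0$. Rejection is action $0$ and earns $r_{j0}=0$. Resource $\ell$ has holding cost $h_\ell>0$ and lead time $L_\ell\ge1$. Put
$$r_j^*=\max_\ell r_{j\ell},\quad \bar r=\max_j r_j^*,\quad \underline h=\min_\ell h_\ell,\quad \bar h=\max_\ell h_\ell,\quad L=\max_\ell L_\ell .$$
When $d=1$, we follow LJX and write the rewards as $r_1<\dots<r_M$.

The symbol $|\cdot|$ denotes the $\ell_1$ norm. Constants $C$, and thresholds for "large $T$", may depend on the primitives and on the constants in Assumption 1 below. They never depend on $T$, $N$ or the state.

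**State and inventory.** The state is $z=(z_{\ell k}:0\le k<L_\ell)$. Here $I=(z_{\ell0})_\ell$ is on hand, and $z_{\ell k}$ arrives $k$ cycles later. An order $q$ is placed before the cycle's demand is seen. The allocation $x$ and leftover stock $y$ then form an integer point of
$$\mathcal X(I,D)=\Big\{(x,y)\ge0:\ \sum_{a=0}^d x_{ja}=D_j\ \ \forall j,\quad \sum_jx_{j\ell}+y_\ell=I_\ell\ \ \forall\ell\Big\}.$$
With $z_{\ell L_\ell}=q_\ell$, the next state $\sigma(z,q,y)$ has on-hand stock $y_\ell+z_{\ell1}$ and the pipeline shifted by one place.

Cycle $n$ earns $V_n=r\cdot x^n-h\cdot y^n$, and a policy earns $\pi=N^{-1}\sum_n\mathbb EV_n$. Define
$$R_T=T\,r^*\cdot\lambda,\qquad \gamma_n=r^*\cdot D^n-V_n\ \ge\ \underline h\,|y^n|. \tag{1}$$
We call $R_T-\pi=N^{-1}\sum_n\mathbb E\gamma_n$ the *deficit* of the policy.

**Replenishment policies.** A general policy chooses its initial state and its orders. The base-stock policy starts from $z_{\ell k}=\lfloor S_\ell/(L_\ell+1)\rfloor$ and orders $q_\ell=S_\ell-\sum_{k<L_\ell}z_{\ell k}$. The constant-order policy has $z_{\ell k}=c_\ell$ initially and always orders $c$. These initializations are those of LJX.

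For a fulfillment rule $a$, the two profits are $\pi_{\mathbf b}^a(S)$ and $\pi_{\mathbf c}^a(c)$. Their maxima $\pi_{\mathbf b}^{a,*}$ and $\pi_{\mathbf c}^{a,*}$ exist, because the first cycle's holding cost diverges with the parameter.

### 2.1. Offline Fulfillment Algorithms

We use three benchmarks.

- The *myopic* rule (off) sees $D^n$ and maximizes $r\cdot x^n$.
- The *full-information* rule (FI) sees all demand and maximizes total profit for a given $S$ or $c$.
- A *partial-foresight* policy sees the arrivals of cycle $n$ just after placing that cycle's order and is otherwise unrestricted. The best profit of such a policy is $\pi^{\rm PF}$.

To fix the myopic rule's tie-breaking, view $(x,y)$ as a flow. Arc $j\to\ell$ carries $x_{j\ell}$. An extra hub node receives $x_{j0}$ from $j$ and sends $y_\ell$ to $\ell$, both at zero reward. Call $r$ *generic* if no simple cycle of this graph has signed reward zero. This excludes finitely many hyperplanes.

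Fix a positive generic $\tilde r$ that preserves the sign of every cycle with nonzero reward, taking $\tilde r=r$ when $r$ is generic. The myopic rule uses the unique $\tilde r$-optimal flow, which is integral and $r$-optimal. Its leftover is denoted $\Phi(I,D)$.

### 2.2. Online Fulfillment Algorithms

Suppose an online algorithm starts cycle $n$ with stock $I$. Let $\mathrm{Reg}_n\ge0$ be the myopic reward from $I$ minus its own reward, and let $\epsilon_n=|y^n-\Phi(I,D^n)|$.

**Assumption 1.** There are $C_1$, $0\le\alpha<1$ and $2\alpha\le\beta\le1+\alpha$ such that, for every $I$,
$$\mathbb E[\mathrm{Reg}_n\mid\mathcal F_{n-1}]\le C_1T^\alpha,\qquad \mathbb E[\epsilon_n\mid\mathcal F_{n-1}]\le C_1T^\alpha,\qquad \mathbb E[\epsilon_n^2\mid\mathcal F_{n-1}]\le C_1T^\beta .$$

The first inequality is the basic assumption of LJX. Up to the constant, it implies the second for generic rewards, and in particular for $d=1$ (Lemma 1). With tied rewards, the second inequality asks the algorithm to break ties nearly as the benchmark does. Since $\epsilon_n\le2T$, the third follows from the second when $\beta=1+\alpha$. The quadratic condition of LJX corresponds to $\beta=2\alpha$.

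For a concave terminal value $U$, let
$$H_U(I,D)=\max\{r\cdot x+U(y):(x,y)\in\mathcal X(I,D)\}.$$
The *Bayes Selector with terminal value $U$* works as follows. With stock $I_t$ and $t$ periods remaining, including the current one, it finds an optimizer $(\bar x,\bar y)$ of $H_U(I_t,t\lambda)$. A type-$j$ request receives an action $a\in\{0,\dots,d\}$ maximizing $\bar x_{ja}$. This action is feasible because $\bar x_{ja}>0$ and $I_t$ is integral. The *plain* Bayes Selector uses $U=0$ and rewards $\tilde r$.

**Lemma 1.**

(a) *We have $|\Phi(I,D)|=(|I|-|D|)^+$ and $|\Phi(I,D)-\Phi(I',D)|\le|I-I'|$. The myopic reward is $\bar r$-Lipschitz in $I$.*

(b) *If $r$ is generic, then $\epsilon_n\le C\,\mathrm{Reg}_n$ on every path.*

(c) *In every network, the plain Bayes Selector has $\Pr(\mathrm{Reg}_n+\epsilon_n>u\mid\mathcal F_{n-1})\le Ce^{-u/C}$. It therefore satisfies Assumption 1 with $\alpha=\beta=0$.*

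Part (c) is essentially the result of Vera and Banerjee (2021).

## 3. Replenishment Policies

### 3.1. Base-Stock Policy

We begin with one resource. The online algorithm is run without modification.

**Theorem 1 (Transfer against full information).** *Let $d=1$ and $P=L+1$, and suppose the first inequality of Assumption 1 holds. If $\delta>0$ and $\lfloor S/P\rfloor\ge(\mu-\lambda_1/P+\delta)T$, then for all $T,N\ge1$,*
$$0\le\pi_{\mathbf b}^{\rm FI}(S)-\pi_{\mathbf b}^{\rm off}(S)\le r_MTe^{-2\delta^2T},$$
$$0\le\pi_{\mathbf b}^{\rm FI}(S)-\pi_{\mathbf b}^{\rm on}(S)\le\Big(1+\frac{hP}{r_1}\Big)C_1T^\alpha+r_MTe^{-2\delta^2T}.$$
*For $\delta=\lambda_1/(2P)$ and large $T$, both bounds also hold between the separately optimized values.*

The admissible targets extend a distance of order $T$ below $P\mu T$, compared with order $\sqrt T$ in LJX. Their $\Omega(\sqrt T)$ example for full information uses a fixed target outside this range. Theorem 1 shows that this obstruction disappears once the target is optimized.

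*Proof idea.* In this range, only type-1 requests ever need to be turned away, except with exponentially small probability. Profit is then governed by cumulative sales, in whose recursion errors add without being amplified.

For networks we use a *shadow implementation* (sh). It simulates the myopic system on past demand and runs the online algorithm from the simulated on-hand stock. It carries out an assignment if the chosen resource is physically available, and otherwise rejects the request. The simulated run continues as though every assignment had been carried out.

**Theorem 2 (Base stock in every network).** *Under Assumption 1, for all $S$, $T$ and $N$,*
$$\big|\pi_{\mathbf b}^{\rm off}(S)-\pi_{\mathbf b}^{\rm sh}(S)\big|\le\big[1+\bar rL+\bar h(L+1)^2\big]C_1T^\alpha .$$
*The same bound holds between the optimized values. For the plain Bayes Selector it is $O(1)$.*

*Proof idea.* LJX use a common resource order to keep physical stock above shadow stock. We allow shortages. A shortage only reduces consumption, so it cannot cause a later one.

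### 3.2. Constant-Order Policy

Define
$$\Gamma_T=\begin{cases}T^{\beta/2},&\text{if }\beta=2\alpha\text{ or }\beta\ge1,\\[2pt] T^\alpha\sqrt{\log T}+T^{\beta-1/2},&\text{if }2\alpha<\beta<1.\end{cases}$$

**Theorem 3 (Exact constant-order transfer rate).**

(a) *In every network, Assumption 1 implies $|\pi_{\mathbf c}^{{\rm off},*}-\pi_{\mathbf c}^{{\rm on},*}|\le C\,\Gamma_T$ for all $T\ge2$ and $N\ge1$. If $d=1$, the same holds with* FI *in place of* off.

(b) *For every single-resource instance and every admissible $(\alpha,\beta)$, some online algorithm satisfies Assumption 1 and has $\pi_{\mathbf c}^{{\rm off},*}-\pi_{\mathbf c}^{{\rm on},*}\ge\Gamma_T/C$ for large $T$ and all $N\ge T$.*

Thus a first moment alone gives exactly the rate $T^{(1+\alpha)/2}$. The rate $T^\alpha$ is guaranteed precisely when $\beta=2\alpha$. The unmodified plain Bayes Selector has an $O(1)$ gap in every network.

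*Proof idea.* A misplaced unit matters until the system next runs out of stock. From total stock $x$, this takes about $1+x/\sqrt T$ cycles. Large errors therefore have a quadratic cost. Errors concentrated in cycles of unusually low demand produce the logarithmic factor.

## 4. Look-Ahead Online Fulfillment

We now remove the restriction on replenishment and compare with $\pi^{\rm PF}$.

### 4.1. Algorithm

Relax the partial-foresight problem in two ways. Allow real quantities, and replace demand by $\tilde D=D+\xi$, where $\xi$ is independent and uniform on $[0,1]^M$. The value functions satisfy $W_{N+1}=0$ and
$$W_n(z)=\max_{q\ge0}\mathbb E\,H_{U_{n,z,q}}(I,\tilde D),\qquad U_{n,z,q}(y)=-h\cdot y+W_{n+1}(\sigma(z,q,y)). \tag{2}$$
Total relaxed demand in a cycle is at most $\bar T=T+M$. Let
$$\mathcal Z=\Big\{z\ge0:\ \sum_{k<L_\ell}z_{\ell k}\le(L_\ell+1)\bar T\ \ \forall\ell\Big\}.$$
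Call an order *capped* if $q_\ell+\sum_{k<L_\ell}z_{\ell k}\le(L_\ell+1)\bar T$ for all $\ell$. Capped orders keep the state in $\mathcal Z$.

**Lemma 2.**

(a) *$W_n$ is concave and continuous, and $W_n(z+e)\le W_n(z)+\bar r|e|$ for $e\ge0$. The states $z_n$ of any partial-foresight policy satisfy $W_n(z_n)\ge\mathbb E[V_n+W_{n+1}(z_{n+1})\mid\mathcal F_{n-1}]$.*

(b) *$W_n$ attains its global maximum $W_n^*$ at some $z_n^*\in\mathcal Z$. Every $z\in\mathcal Z$ has a capped optimal order $q_n^*(z)$.*

(c) *$W_n$ is $C$-Lipschitz on $2\mathcal Z$.*

**Algorithm 1 (Look-ahead policy, LA).** Start from $z_1=\lfloor z_1^*\rfloor$. In each cycle $n$:

1. Order $q_n=\lfloor q_n^*(z_n)\rfloor$.
2. Serve requests by the Bayes Selector with terminal value $U_{n,z_n,q_n}$.

The functions $W_n$ depend only on the primitives, so this policy is online. Computing them is a periodic-review problem of dimension $\sum_\ell L_\ell$. We make no claim of efficiency in that dimension.

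### 4.2. Guarantee against the Optimal Policy

**Theorem 4 (Bounded regret).** *For every network there is a constant $C$ such that, for all $T,N\ge1$,*
$$0\le\pi^{\rm PF}-\pi^{\rm LA}\le C .$$
*If both policies must start from a prescribed integer state in $\mathcal Z$, the gap is at most $C(1+\sqrt T/N)$.*

In particular, Algorithm 1 is within a constant of the optimal online policy. The proof rests on two lemmas. Call $U$ *$\nu$-smooth* on the box $[0,I]$ if each $y$ in the box has a vector $g$ such that
$$0\le U(y)+g\cdot(y'-y)-U(y')\le\nu|y'-y|^2\qquad\text{for all }y'\in[0,I]. \tag{3}$$

**Lemma 3 (Smoothness).** *If $z\in\mathcal Z$ and $q$ is capped, then $U_{n,z,q}$ is $(C/\sqrt T)$-smooth on $[0,I]$.*

**Lemma 4 (One cycle with a terminal value).** *Let $I$ be integral. Suppose $U$ is concave, $K$-Lipschitz and $(K/\sqrt T)$-smooth on $[0,I]$, and that $U(y)\le U^\circ-\underline h|y|$ for a number $U^\circ$. Put $\Lambda=R_T+U^\circ-\mathbb EH_U(I,D)$. For large $T$, the allocation $(x,y)$ of the Bayes Selector with terminal value $U$ satisfies*
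$$\mathbb E\big[H_U(I,D)-r\cdot x-U(y)\big]\le C\big(1+\Lambda/\sqrt T\big).$$
*The constant and the threshold depend only on $K$ and the primitives.*

*Proof idea.* When resource $\ell$ serves type $j$, a small change in its stock can be traded for a change in type-$j$ demand. Averaging over demand then leaves curvature $O(T^{-1/2})$. While the resource is unused, the change is carried forward, and holding costs bound the expected wait. This gives Lemma 3.

Smoothness limits the expected loss to $O(T^{-1/2})$ per period, apart from summable terms. That alone would give only $O(\sqrt T)$ per cycle. However, this loss vanishes while the remaining time is large compared with the optimal leftover. On average only $O(\sqrt T)$ periods contribute.

The next result shows that the order in Theorem 4 is optimal and that the terminal value is needed.

**Proposition 1.** *The following hold for large $T$ and all $N$.*

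(a) *If $d=1$, $M=2$ and $h>r_2-r_1$, every online policy earns at most $\pi^{\rm PF}-1/C$.*

(b) *There is a network with $d=M=2$ in which myopic offline fulfillment earns at most $\pi^{\rm PF}-\sqrt T/C$ under every replenishment policy.*

## 5. Conclusion

Advance knowledge of a cycle's arrivals is worth only a bounded amount per cycle, in every network, when ordering and fulfillment are optimized together. For the two standard replenishment rules, we obtained a stronger benchmark with one resource, transfers for general reward matrices, and the exact constant-order rate.

Two questions about networks are not settled here. We do not know whether Theorem 2 holds for an online algorithm run without the shadow system. We also do not know whether Theorem 4 holds when both policies are confined to base-stock replenishment, or both to constant orders.

---

# Electronic Companion

## EC.1. Proofs in Section 2

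**Proof of Lemma 1.** (a) Rewards are positive, so an optimal allocation cannot have both a rejection and a leftover unit. This gives the identity. Deleting a unit of stock removes at most one sale, which gives the Lipschitz bound on reward.

For the remaining inequality it suffices to take $I'=I+e_\ell$. Decompose the difference of the two optimal flows, consistently with its signs, into cycles and one simple unit path from the hub to $\ell$. Each cycle can be added to the first flow and subtracted from the second. Its $\tilde r$-reward must then be zero, so there are no cycles. The path has only one arc at the hub, so the leftover changes by at most one unit.

(b) The difference between a feasible flow and the optimal flow decomposes in the same way into cycles. Each is a feasible direction at the optimum, so its $\tilde r$-reward is negative. There are finitely many simple cycles. Hence the distance between the two flows is at most $C$ times the regret measured with $\tilde r$.

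(c) By the argument for (b), $\mathrm{Reg}_n+\epsilon_n$ is at most $C$ times the $\tilde r$-regret. Steps 1 and 2 in the proof of Lemma 4, which do not use the present lemma, apply with rewards $\tilde r$, $U=0$ and $\nu=0$. In their notation, the $\tilde r$-regret is at most
$$C+C\,\#\{t:\kappa\zeta_t>\theta t/2\}.$$
If this count exceeds $u$, the inequality $\kappa\zeta_t>\theta t/2$ holds for some $t\ge u$. By Hoeffding's inequality and a union bound, this has probability at most $Ce^{-u/C}$. ∎

## EC.2. Proofs in Section 3.1

For $d=1$, write $D_+^n=|D^n|-D_1^n$. Call $Q_n=\sum_j(r_j-r_1)x_{j1}^n$ the *premium* of cycle $n$. The reward equals $Q_n$ plus $r_1$ times sales.

**Proof of Theorem 1.** Let $B_n=n\lfloor S/P\rfloor$ for $n\le L$, and $B_n=S$ afterwards. Let $G_n$ be cumulative sales, with $G_n=0$ for $n\le0$. A sold unit is replaced $P$ cycles later, so
$$I^n=B_n-G_{n-1}+G_{n-P},\qquad y^n=B_n-G_n+G_{n-P}.$$
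Consequently,
$$\sum_{n=1}^NV_n=\sum_{n=1}^NQ_n+r_1G_N+h\sum_{k=0}^LG_{N-k}-h\sum_{n=1}^NB_n. \tag{EC.1}$$

Use unprimed symbols for the online algorithm and primed symbols for any feasible allocation sequence on the same demand path. Then
$$G_n=\min\{G_{n-1}+|D^n|,\ B_n+G_{n-P}\}-\epsilon_n,\qquad G_n'\le\min\{G'_{n-1}+|D^n|,\ B_n+G'_{n-P}\}.$$
Induction gives $G_n'\le G_n+\sum_{i\le n}\epsilon_i$.

Let $Q_n^\circ$ be the myopic premium from the online stock $I^n$. Then $Q_n^\circ\ge Q_n$ and $\mathrm{Reg}_n=r_1\epsilon_n+Q_n^\circ-Q_n$. Also $Q_n'\le Q_n^\circ+r_M(D_+^n-I^n)^+$, since the myopic rule serves type 1 last. Substituting in (EC.1),
$$\sum_n(V_n'-V_n)\le\sum_n\Big[\Big(1+\frac{hP}{r_1}\Big)\mathrm{Reg}_n+r_M(D_+^n-I^n)^+\Big].$$

Put $m=\min\{n,P\}$. The event $D_+^n>I^n$ implies
$$D_+^n+\sum_{k=1}^{m-1}|D^{n-k}|>m\lfloor S/P\rfloor.$$
The left side is a sum of $mT$ independent Bernoulli variables with total mean $(m\mu-\lambda_1)T$. The right side exceeds that mean by at least $m\delta T$. Hoeffding's inequality therefore gives $\mathbb E(D_+^n-I^n)^+\le Te^{-2\delta^2T}$.

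This proves the online bound. The same argument with $\mathrm{Reg}_n=0$ proves the myopic bound. The lower bounds follow from the definition of FI.

It remains to locate the FI optimizer. Under myopic fulfillment with $S=P\lceil\mu T\rceil$, the lost sales $u_n$ and leftovers satisfy
$$u_n\le\Big(\sum_{k=0}^{m-1}(|D^{n-k}|-\mu T)\Big)^+,\qquad y^n=\sum_{k=0}^{m-1}\big(\lceil\mu T\rceil-|D^{n-k}|+u_{n-k}\big).$$
Both have mean $O(\sqrt T)$, so the optimized FI deficit is $O(\sqrt T)$.

For any $S$, the inequalities $G_n\le G_{n-P}+B_n$ and $B_n\le mS/P$ give $G_N\le NS/P$. The deficit is then at least $r_1(\mu T-S/P)$. Hence the FI optimizer has $S/P\ge\mu T-C\sqrt T$ and lies in the stated range for large $T$. Apply the fixed-target bounds there. ∎

**Proof of Theorem 2.** Let $f^n$, $\tilde f^n$ and $f^{n,\rm off}$ be the consumption vectors of the physical system, the simulated online run and the myopic system. Set them to zero for $n\le0$. Then $\epsilon_n=|\tilde f^n-f^{n,\rm off}|$. Under base stock,
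$$I_\ell^{n,\rm off}-I_\ell^n=\sum_{k=1}^{L_\ell}\big(f_\ell^{n-k}-f_\ell^{n-k,\rm off}\big).$$
The leftovers satisfy the same identity with the sum starting at $k=0$.

Componentwise, $f^n=\min\{\tilde f^n,I^n\}$ and $\tilde f^n\le I^{n,\rm off}$. Therefore
$$0\le\tilde f_\ell^n-f_\ell^n\le(I_\ell^{n,\rm off}-I_\ell^n)^+\le\sum_{k=1}^{L_\ell}\big(\tilde f_\ell^{n-k}-f_\ell^{n-k,\rm off}\big)^+.$$
Thus at most $LC_1T^\alpha$ assignments per cycle fail in expectation, and the expected rewards differ by at most $(1+\bar rL)C_1T^\alpha$. Moreover, $\mathbb E|f^n-f^{n,\rm off}|\le(L+1)C_1T^\alpha$. The expected holding costs therefore differ by at most $\bar h(L+1)^2C_1T^\alpha$. The bound is uniform in $S$, so it passes to the maxima. ∎

## EC.3. Proofs in Section 3.2

Fix $c$ and let $g=\mu T-|c|$. Let $X_n$ and $Y_n$ be the online and myopic leftovers, with $X_0=Y_0=0$. Put $X_n'=\Phi(X_{n-1}+c,D^n)$, so that $\epsilon_n=|X_n-X_n'|$. With $\omega_n=|c|-|D^n|$, Lemma 1 gives
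$$|Y_n|=(|Y_{n-1}|+\omega_n)^+,\qquad |X_n'|=(|X_{n-1}|+\omega_n)^+\le|X_n|\le|X_n'|+\epsilon_n. \tag{EC.2}$$
In particular $|X_n|\ge|Y_n|$.

**Lemma EC.1.** *For large $T$, the optimized myopic deficit under constant orders is at most $C\sqrt T$. Under Assumption 1, the optimized online deficit is at most $C(\sqrt T+T^{\beta/2})$.*

**Proof.** Assign each type to one of its best resources, and let $p_\ell$ be the total arrival probability assigned to $\ell$. Take
$$s=\max\{\sqrt T,\ 2C_1T^\alpha,\ (C_1T^\beta)^{1/2}\},\qquad c_\ell=\lfloor(p_\ell T-s)^+\rfloor .$$
Since $s=o(T)$, we have $s\le g\le d(s+1)$.

Every cycle starts with at least $c$. Serving types only from their assigned resources would earn at least $R_T-Cs$ in expectation. The online reward is therefore at least $R_T-Cs-C_1T^\alpha$. By (EC.2),
$$|X_n|^2\le|X_{n-1}|^2+2|X_{n-1}|(\omega_n+\epsilon_n)+2\omega_n^2+2\epsilon_n^2.$$
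Hence $\mathbb E|X_n|^2-\mathbb E|X_{n-1}|^2\le-s\,\mathbb E|X_{n-1}|+Cs^2$. Append one myopic cycle and sum over $n\le N+1$. This gives $N^{-1}\sum_{n\le N}\mathbb E|X_n|\le Cs$, which proves the online claim. For the myopic rule, take $C_1=0$. ∎

We also record a single-resource comparison. Suppose $d=1$ and $c\ge(\mu-\lambda_1/2)T$. Any fulfillment rule $a$, including FI, has leftovers $X_n\ge Y_n$, and so has total sales no larger than the myopic rule. The myopic rule collects the entire available premium unless $D_+^n>c$. Thus
$$\pi_{\mathbf c}^{\rm off}(c)-\pi_{\mathbf c}^a(c)\ge\frac hN\sum_n\mathbb E(X_n-Y_n)-r_MTe^{-\lambda_1^2T/2}. \tag{EC.3}$$

**Proof of Theorem 3(a).** Optimized profits lie in $[0,R_T]$, so we may assume $T$ is large. If $\beta\ge1$, both optimized deficits lie in $[0,CT^{\beta/2}]$ by Lemma EC.1.

Assume now that $\beta<1$. Then $\alpha<1/2$ and $\Gamma_T=o(\sqrt T)$. Write $\Delta^{\rm on}$ and $\Delta^{\rm off}$ for the deficits at a common order $c$. We claim that, for every fixed $A$,
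$$\min\{\Delta^{\rm on},\Delta^{\rm off}\}\le A\sqrt T\quad\Longrightarrow\quad|\Delta^{\rm on}-\Delta^{\rm off}|\le C\,\Gamma_T, \tag{EC.4}$$
where constants may depend on $A$. By Lemma EC.1, the hypothesis holds at both optimizers for a suitable $A$. Applying (EC.4) at each of them proves the two-sided bound.

*Step 1: either the horizon is short or there is slack.* The hypothesis, (1) and $|X_n|\ge|Y_n|$ give $N^{-1}\sum_n\mathbb E|Y_n|\le A\sqrt T/\underline h$.

A centered binomial variable of variance $v\ge1$ has fourth moment at most $4v^2$. By Hölder's inequality, its positive part has mean at least $\sqrt v/4$. Thus, for $n\ge k$,
$$\mathbb E|Y_n|\ge\mathbb E\Big(\sum_{i=n-k+1}^n\omega_i\Big)^+\ge\tfrac14\sqrt{kT\mu(1-\mu)}-kg^+.$$
Fix $k$ with $\frac14\sqrt{k\mu(1-\mu)}\ge2A/\underline h+1$. If $N\ge2k$, some $n\ge k$ has $\mathbb E|Y_n|\le2A\sqrt T/\underline h$. Hence either $N<2k$ or $g\ge\sqrt T/k$.

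*Step 2: sensitivity of future profit.* Let $\phi_n(y)$ be the expected myopic profit in cycles $n+1,\dots,N$, given leftover $y$ in cycle $n$. Two myopic systems started from $y$ and $y'$ stay within distance $|y-y'|$ by Lemma 1. Their profits differ by at most $(\bar r+\bar h)|y-y'|$ per cycle. If $N<2k$, it follows that $\phi_n$ is $C$-Lipschitz.

Otherwise put $x=\max\{|y|,|y'|\}$. Let $\tau$ be the first $i\ge1$ with $x+\omega_{n+1}+\dots+\omega_{n+i}\le0$. By (EC.2), both systems are then empty, and they agree afterwards. For $i\ge2x/g$, Hoeffding's inequality gives $\Pr(\tau>i)\le e^{-ig^2/(2T)}$. Thus $\mathbb E\tau\le C(1+x/\sqrt T)$, and
$$|\phi_n(y)-\phi_n(y')|\le C|y-y'|\Big(1+\frac{\max\{|y|,|y'|\}}{\sqrt T}\Big). \tag{EC.5}$$

*Step 3: summation.* Telescoping $\phi_n$ along the online path gives
$$N(\Delta^{\rm on}-\Delta^{\rm off})=\sum_n\mathbb E\big[\mathrm{Reg}_n+h\cdot(X_n-X_n')+\phi_n(X_n')-\phi_n(X_n)\big].$$
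If $N<2k$, each term is $O(T^\alpha)$, and (EC.4) follows.

Otherwise let $Z_n=(\mu T-|D^n|)^+/\sqrt T$. Since $g>0$, we have $|X_n'|\le|X_n|\le|X_{n-1}|+\sqrt T Z_n+\epsilon_n$. By (EC.5), the $n$th term has absolute value at most
$$C\big(T^\alpha+T^{\alpha-1/2}\,\mathbb E|X_{n-1}|+\mathbb E[\epsilon_nZ_n]+T^{\beta-1/2}\big).$$

Cauchy–Schwarz gives $\mathbb E[\epsilon_nZ_n]\le CT^{\beta/2}$. In addition, $\Pr(Z_n>\sqrt{\log T})\le T^{-2}$ and $\epsilon_nZ_n\le2T^{3/2}$, so $\mathbb E[\epsilon_nZ_n]\le CT^\alpha\sqrt{\log T}$. Use the first estimate when $\beta=2\alpha$ and the second otherwise. Averaging and applying (1),
$$|\Delta^{\rm on}-\Delta^{\rm off}|\le C\,\Gamma_T+CT^{\alpha-1/2}\Delta^{\rm on}.$$
Finally, $\Delta^{\rm on}\le A\sqrt T+|\Delta^{\rm on}-\Delta^{\rm off}|$ and $T^{\alpha-1/2}\to0$. This proves (EC.4).

For $d=1$, the FI deficit at $c$ is at least $r_1(\mu T-c)$. By Lemma EC.1, its optimizer has $c\ge\mu T-C\sqrt T$. Then (EC.3) gives $0\le\pi_{\mathbf c}^{{\rm FI},*}-\pi_{\mathbf c}^{{\rm off},*}\le r_MTe^{-\lambda_1^2T/2}$. ∎

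**Proof of Theorem 3(b).** *The algorithm.* Put $b=\lceil0.1\mu T^{\beta-\alpha}\rceil$. In each cycle, define an event $B$ of probability $T^{2\alpha-\beta}$ as follows.

- If $\beta=2\alpha$, let $B$ be certain and put $a=0$.
- Otherwise, consider the event that demand in the first $\lfloor T/2\rfloor$ periods is at least $a\sqrt{T\log T}$ below its mean. For a small fixed $a>0$ and large $T$, the Berry–Esseen theorem shows that its probability is at least $T^{-\min\{\beta-2\alpha,1/4\}}$. Thin it with an independent coin to obtain $B$.

Simulate the plain Bayes Selector throughout the cycle and follow its decisions, with one exception. On $B$, reject the first $b$ requests that it accepts in the second half. The simulation treats these units as consumed. This adds at most $b\mathbf 1_B$ to $\epsilon_n$ and at most $r_Mb\mathbf 1_B$ to the regret. Since
$$b\Pr(B)=\Theta(T^\alpha),\qquad b^2\Pr(B)=\Theta(T^\beta),$$
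Lemma 1(c) shows that Assumption 1 holds.

*Small orders.* Let $G=K\max\{\sqrt T,T^{\beta/2}\}$ for a large constant $K\ge1$. If $c<\mu T-G$, the online deficit is at least $r_1G$. By Lemma EC.1, this exceeds the optimized myopic deficit by at least $r_1G/2\ge\Gamma_T/C$.

*Other orders.* Let $c\ge\mu T-G$. As $G=o(T)$, (EC.3) applies. Let $\psi_n(x)$ be the expected sum of myopic leftovers in cycles $n,\dots,N$, given leftover $x$ in cycle $n$. It is increasing in $x$, and telescoping gives
$$\sum_n\mathbb E(X_n-Y_n)=\sum_n\mathbb E[\psi_n(X_n)-\psi_n(X_n')].$$
Every term on the right is nonnegative.

Take $n\le N/2$, and put $x'=\min\{x,T\}$ and $k=\lfloor x'/(2G)\rfloor\le N-n$. A unit added to stock $x$ survives $k$ further cycles if the first $k$ partial sums of centered demand are at most $x'/2$. For $k\ge1$, Kolmogorov's inequality bounds the failure probability by $kT/x'^2\le1/4$. Hence
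$$\psi_n(x+1)-\psi_n(x)\ge1+\tfrac34k\ge\max\Big\{1,\frac{\min\{x,T\}}{4G}\Big\}. \tag{EC.6}$$

Outside an event of probability $Ce^{-T/C}$, first-half demand is at most $0.6\mu T$, total demand is at least $0.9\mu T$, and the simulated selector sells at most $0.1\mu T$ fewer units than the myopic rule. The last statement uses Lemma 1(c). Since $c\ge0.9\mu T$, the selector then accepts at least $0.2\mu T\ge b$ requests in the second half.

Independently of $B$, second-half demand is within $\sqrt T$ of its mean with probability at least $3/4$. Therefore, with probability at least $\Pr(B)/2$,
$$X_n\ge X_n'+b\qquad\text{and}\qquad X_n'\ge u:=\big(a\sqrt{T\log T}-G-\sqrt T\big)^+.$$
As $u+b\le T$, summing (EC.6) over $b$ consecutive levels gives
$$\mathbb E[\psi_n(X_n)-\psi_n(X_n')]\ge\frac{\Pr(B)}C\Big(b+\frac{bu}G+\frac{b^2}G\Big)\ge\frac1C\Big(T^\alpha+\frac{T^\alpha u}G+\frac{T^\beta}G\Big).$$
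If $2\alpha<\beta<1$, then $u/G\ge\sqrt{\log T}/C$. In all cases the right side is at least $\Gamma_T/C$. Sum over $n\le N/2$ and apply (EC.3). ∎

## EC.4. Proofs in Section 4

We use the following sensitivity theorem (Cook et al. 1986; Mangasarian and Shiau 1987).

> **LP sensitivity.** For each integer matrix $A$ there is a constant $\kappa$, independent of $w$, $b$ and $b'$, with the following property. If $\max\{w\cdot u:Au=b,\ u\ge0\}$ has an optimal solution for both right-hand sides $b$ and $b'$, then every optimal solution for $b$ is within distance $\kappa|b-b'|$ of an optimal solution for $b'$.

We also use an elementary bound. If $U$ is $K$-Lipschitz on $[0,I]$, then $H_U$ is nondecreasing in demand, and
$$H_U(I,D)-H_U(I',D')\le(\bar r+K)\big(|I-I'|+|D-D'|\big)\qquad(0\le I'\le I,\ 0\le D'\le D). \tag{EC.7}$$
Indeed, deleting an amount of stock or demand requires changing sales and leftovers by at most that amount each.

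**Proof of Lemma 2.** (a) Concavity passes through (2), because the constraints and transitions are linear.

A system with less stock can copy the orders and allocations of a system with $e$ more, cancelling sales when it runs short. It loses at most $|e|$ sales and holds no more inventory. Thus $W_n(z+e)\le W_n(z)+\bar r|e|$. Conversely, holding the extra stock forever costs at most $N\bar h|e|$. These two bounds give continuity. The last assertion follows from (2) and $\tilde D\ge D$.

(b) Suppose part of a delivery is certain to remain at the end of the cycle in which it arrives. Moving that part to the next delivery of the same resource preserves all allocations and does not increase cost.

This applies to the part of any delivery that exceeds $\bar T$. Hence both the order in (2) and an optimized initial state may be restricted to entries in $[0,\bar T]$, and the maxima are attained. It also applies to the part of an order that raises the inventory position above $(L_\ell+1)\bar T$, because at most that much is sold by the end of the order's arrival cycle. This gives a capped optimal order.

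(c) We first show that
$$|W_n(z)-W_n(0)|\le CT\qquad(z\in3\mathcal Z). \tag{EC.8}$$
The upper bound on $W_n(z)$ follows from (a). Parts (a) and (b) also give $W_m(0)\le W_{m+1}(0)+CT$, because an empty system earns nothing in its first cycle.

For the lower bound, order nothing and serve as much as possible until the system is empty. Then act optimally. All stock is on hand after $L$ cycles, and each cycle has $|D|\ge\mu T/2$ with probability at least $\mu/2$. The number $\tau$ of cycles needed therefore has $\mathbb E\tau\le C$. Each costs at most $CT$, so
$$W_n(z)\ge\mathbb E\big[-CT\tau+W_{\min\{n+\tau,N+1\}}(0)\big]\ge W_n(0)-CT.$$

Now let $z\in2\mathcal Z$, let $e$ be a coordinate vector, and let $0<s\le\bar T$. By (a), concavity and (EC.8),
$$\bar r\ge\frac{W_n(z+se)-W_n(z)}s\ge\frac{W_n(z+\bar Te)-W_n(z)}{\bar T}\ge-C.$$
Any two points of $2\mathcal Z$ are joined within that set by coordinate moves through their componentwise minimum. This proves (c). ∎

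**Proof of Lemma 3.** Fix $\ell$, and let $e$ be the unit vector of the state coordinate $z_{\ell0}$. Put
$$b_n(z)=2W_n(z)-W_n(z+\delta e)-W_n(z-\delta e).$$
We claim that
$$b_n(z)\le C\delta^2/\sqrt T\qquad\text{if }z\in\mathcal Z\text{ and }0<\delta\le z_{\ell0}/(2MN+1). \tag{EC.9}$$
Only the range of $\delta$, and not the constant, depends on $N$.

*Step 1: curvature in demand.* At a state $z\in\mathcal Z$, take a capped optimal order $q$. Write $U=U_{n,z,q}$ and $H=H_U$. The function $U$ does not depend on the on-hand stock $I$, and $H$ is jointly concave in $(I,D)$. Define
$$\Theta_j=\big[2H(I,\tilde D)-H(I,\tilde D+2\delta e_j)-H(I,\tilde D-2\delta e_j)\big]\mathbf 1\{\tilde D_j\ge2\delta\}\ \ge0.$$

Fix the other demand coordinates and view $H$ as a function $\varphi$ of the $j$th. By Lemma 2(c), (EC.7) and concavity, the increment $\chi(s)=\varphi(s+2\delta)-\varphi(s)$ is nonincreasing and lies in $[0,C\delta]$. Therefore
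$$\int_{2\delta}^\infty[\chi(s-2\delta)-\chi(s)]\,ds\le\int_0^{2\delta}\chi(s)\,ds\le C\delta^2 .$$

Given the other coordinates, $D_j$ is binomial with $m=T-\sum_{i\ne j}D_i$ trials and success probability $\lambda_j/(\lambda_j+\lambda_0)\in(0,1)$. Thus the conditional density of $\tilde D_j$ is at most $C/\sqrt{m+1}$. Since $m$ is binomial with parameters $T$ and $\lambda_j+\lambda_0$, we have $\mathbb E(m+1)^{-1}\le C/T$. It follows that
$$\mathbb E\Theta_j\le C\delta^2/\sqrt T. \tag{EC.10}$$

*Step 2: curvature in stock.* Using the same order at $z\pm\delta e$ gives $b_n(z)\le\mathbb E\Xi$, where
$$\Xi=2H(I,\tilde D)-H(I+\delta e_\ell,\tilde D)-H(I-\delta e_\ell,\tilde D).$$
Let $(x,y)$ be optimal for $(I,\tilde D)$.

Suppose first that $x_{j\ell}\ge2\delta$ for some $j$. Changing $x_{j\ell}$ by $\pm2\delta$ shows that
$$H(I\pm2\delta e_\ell,\ \tilde D\pm2\delta e_j)\ge H(I,\tilde D)\pm2\delta r_{j\ell}.$$
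The point $(I\pm\delta e_\ell,\tilde D)$ is the midpoint of the argument on the left and $(I,\tilde D\mp2\delta e_j)$. Hence
$$2H(I\pm\delta e_\ell,\tilde D)\ge H(I,\tilde D)\pm2\delta r_{j\ell}+H(I,\tilde D\mp2\delta e_j).$$
Adding the two inequalities gives $\Xi\le\Theta_j/2$.

Suppose instead that $x_{j\ell}<2\delta$ for all $j$. If $I_\ell\ge(2M+1)\delta$, then $y_\ell\ge\delta$, so $x$ is feasible from both $I\pm\delta e_\ell$. In this case $\Xi\le b_{n+1}(\sigma(z,q,y))$.

Now follow an optimal relaxed policy with capped orders from $(n,z)$. Let $\tau$ be the first cycle in which the first case occurs, with $\tau=N+1$ if there is none. Before $\tau$, at most $2M\delta$ of resource $\ell$ is used per cycle. The restriction on $\delta$ therefore keeps its leftover at least $\delta$. Iterating the two cases, with (EC.10) and $b_{N+1}=0$, gives
$$b_n(z)\le\frac{C\delta^2}{\sqrt T}\,\mathbb E(\tau-n+1).$$

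*Step 3: the waiting time.* From $z-\delta e$, copy this policy, except that in cycle $\tau\le N$ a coordinate $x_{j\ell}\ge2\delta$ is reduced by $\delta$. This saves $h_\ell\delta$ in every cycle before $\tau$ and loses at most $\bar r\delta$. By Lemma 2(c),
$$C\delta\ge W_n(z-\delta e)-W_n(z)\ge h_\ell\delta\,\mathbb E(\tau-n)-\bar r\delta .$$
Thus $\mathbb E(\tau-n)\le C$, which proves (EC.9).

*Step 4: all directions.* Let $U=U_{n,z,q}$ be as in the lemma, and discard coordinates with $I_\ell=0$. For $y$ in the interior of $[0,I]$, the state $\sigma(z,q,y)$ lies in $\mathcal Z$ and has positive on-hand stock in each remaining coordinate.

The point $y\pm v$ is a convex combination of the points $y\pm\operatorname{sgn}(v_\ell)|v|e_\ell$, with weights $|v_\ell|/|v|$. Concavity and (EC.9) for $W_{n+1}$ therefore give, with $\nu=C/\sqrt T$,
$$2U(y)-U(y+v)-U(y-v)\le\nu|v|^2$$
for all small $v$, locally uniformly in $y$.

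On an interior segment, $s\mapsto U(y+sv)+\nu|v|^2s^2/2$ is thus continuous and locally midpoint convex, hence convex. Since $s\mapsto U(y+sv)$ is also concave, it is differentiable. So (3) holds for interior $y,y'$ and any supergradient $g$ at $y$. These supergradients are bounded by Lemma 2(c). Taking limits along subsequences extends (3) to the closed box. ∎

**Proof of Lemma 4.** *Step 1: compensated coupling.* Index periods by the time remaining, $t=T,\dots,1$. Let $I_t$ be the stock before period $t$, let $D_t$ count the last $t$ periods' arrivals, and put $\zeta_t=|D_t-t\lambda|$. Note that $D_t$ is independent of $I_t$.

If type $j$ arrives and receives action $a$, set
$$\Delta_t=H_U(I_t,D_t)-r_{ja}-H_U(I_{t-1},D_{t-1}).$$
Set $\Delta_t=0$ if nothing arrives. The regret to be bounded is $\rho=\sum_t\mathbb E\Delta_t$. By (EC.7), $0\le\Delta_t\le C$. Removing the current request from an allocation shows that
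$$\Delta_t\le H_U(I_t,D_t)-r\cdot x-U(y)\quad\text{if }(x,y)\in\mathcal X(I_t,D_t)\text{ and }x_{ja}\ge1. \tag{EC.11}$$

Let $(x^*,y^*)$ be optimal for $(I_t,D_t)$, and let $(\bar x,\bar y)$ be the selector's solution for $(I_t,t\lambda)$. Then $\bar x_{ja}\ge\theta t$, where $\theta=\min_{j\ge1}\lambda_j/(d+1)$. Let $\kappa$ be a sensitivity constant valid for the constraints of $\mathcal X$, both with $y$ variable and with $y$ fixed.

*Step 2: the loss is small.* Suppose $t\ge2/\theta$ and $\kappa\zeta_t\le\theta t/2$. Let $g$ be given by (3) at $\bar y$, with $\nu=K/\sqrt T$. The point $(\bar x,\bar y)$ maximizes $r\cdot x+g\cdot y$ over $\mathcal X(I_t,t\lambda)$. Otherwise, by (3), a short step toward a better point would increase $r\cdot x+U(y)$.

By LP sensitivity, this linear objective has a maximizer $(\hat x,\hat y)$ over $\mathcal X(I_t,D_t)$ within distance $\kappa\zeta_t$ of $(\bar x,\bar y)$. Thus $\hat x_{ja}\ge\theta t/2\ge1$. The two sides of (3) give
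$$H_U(I_t,D_t)\le r\cdot\hat x+U(\bar y)+g\cdot(\hat y-\bar y)\le r\cdot\hat x+U(\hat y)+\nu\kappa^2\zeta_t^2 .$$

Mix $(\hat x,\hat y)$, with weight $1/\hat x_{ja}$, and $(x^*,y^*)$, with the remaining weight. The mixture has $(j,a)$ coordinate at least one. Concavity and (EC.11) give
$$\Delta_t\le\frac{2\nu\kappa^2\zeta_t^2}{\theta t}. \tag{EC.12}$$

*Step 3: the loss is usually zero.* Define $\Psi(I,D)=r^*\cdot D+U^\circ-H_U(I,D)$, and put $\Psi_t=\Psi(I_t,t\lambda)$. Any optimal leftover $y$ for $(I,D)$ satisfies $\underline h|y|\le\Psi(I,D)$. By (EC.7), $\Psi$ is $C$-Lipschitz in $D$. Hence
$$|y^*-\bar y|\le C(\Psi_t+\zeta_t).$$

The vector $\bar x$ maximizes $r\cdot x$ for demand $t\lambda$ with the leftover fixed at $\bar y$. By LP sensitivity, some optimal solution $(x',y^*)$ for $(I_t,D_t)$ has
$$|x'-\bar x|\le\kappa\big(\zeta_t+|y^*-\bar y|\big).$$
Choose a constant $\theta'\in(0,\theta/(2\kappa)]$ so small that the right side is at most $\theta t/2$ whenever $\zeta_t\le\theta't$ and $\Psi_t\le\theta't$. In that case, if $t\ge2/\theta$, we have $x'_{ja}\ge1$, and (EC.11) gives $\Delta_t=0$.

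Combining this with (EC.12),
$$\Delta_t\le C\,\mathbf 1\{t<2/\theta\}+C\,\mathbf 1\{\zeta_t>\theta't\}+C\nu\frac{\zeta_t^2}t\,\mathbf 1\{\Psi_t>\theta't\}.$$
The first two terms have bounded total expectation by Hoeffding's inequality. In the third, $\zeta_t$ is independent of $\Psi_t$, and $\mathbb E\zeta_t^2\le Mt$. Therefore
$$\rho\le C+C\nu\sum_t\Pr(\Psi_t>\theta't)\le C+C\nu\,\mathbb E\max_t\Psi_t .$$

*Step 4: closing the bound.* In a period with an arrival,
$$\Psi(I_{t-1},D_{t-1})=\Psi(I_t,D_t)-(r_j^*-r_{ja})+\Delta_t\le\Psi(I_t,D_t)+\Delta_t .$$
In other periods this quantity is unchanged. Consequently,
$$\max_t\Psi_t\le\Psi(I,D_T)+\sum_t\Delta_t+C\max_t\zeta_t .$$
We have $\mathbb E\Psi(I,D_T)=\Lambda$, and Doob's inequality gives $\mathbb E\max_t\zeta_t\le C\sqrt T$. Thus
$$\rho\le C+\frac C{\sqrt T}\big(\Lambda+\rho+\sqrt T\big).$$
For large $T$, the term in $\rho$ on the right can be absorbed. ∎

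**Proof of Theorem 4.** Algorithm 1 is a partial-foresight policy, so the gap is nonnegative. Its states stay in $\mathcal Z$, so its deficit is at most $CT$. We may therefore assume that $T$ is large.

*Step 1: one cycle.* Write $U_n=U_{n,z_n,q_n}$. Rounding the order costs at most $\bar rd$ by Lemma 2(a). Removing $\xi$ costs at most $C$ by (EC.7). Hence
$$\mathbb E[H_{U_n}(I^n,D^n)\mid\mathcal F_{n-1}]\ge W_n(z_n)-C.$$
By Lemmas 2 and 3, Lemma 4 applies to $U_n$ with $U^\circ=W_{n+1}^*$. Let $\Lambda_n$ be the corresponding value of $\Lambda$. We obtain
$$W_n(z_n)-\mathbb E[V_n+W_{n+1}(z_{n+1})\mid\mathcal F_{n-1}]\le C\big(1+\Lambda_n/\sqrt T\big), \tag{EC.13}$$
$$\Lambda_n\le R_T+W_{n+1}^*-W_n(z_n)+C. \tag{EC.14}$$

*Step 2: charging $\Lambda_n$ to the next $L$ cycles.* Suppose $n+L\le N$. Consider the following policy from $z_n$. It simulates Algorithm 1 and copies its allocations in cycles $n,\dots,n+L-1$. It also copies every order that arrives before cycle $n+L$.

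For $0\le k<L_\ell$, it sets the delivery of resource $\ell$ in cycle $n+L+k$ equal to the $(\ell,k)$ entry of $z_{n+L}^*$. That order is placed in cycle $n+L+k-L_\ell\in[n,n+L-1]$, so the policy is admissible.

Its state in cycle $n+L$ is $z_{n+L}^*$ with $y^{n+L-1}$ added to the on-hand stock. This state lies in $2\mathcal Z$. Lemma 2(a) and (c) give, with $m=L$,
$$\mathbb EW_n(z_n)\ge mR_T-\sum_{i=n}^{n+m-1}\mathbb E\gamma_i+W_{n+m}^*-C\,\mathbb E|y^{n+m-1}|.$$
If $n+L>N$, the same inequality holds with $m=N+1-n$, by following Algorithm 1 to the end.

Recursion (2) implies $W_i^*\le R_T+C+W_{i+1}^*$. Hence $W_{n+1}^*\le(m-1)R_T+C+W_{n+m}^*$. Combining these bounds with (EC.14) and (1),
$$\mathbb E\Lambda_n\le C+C\sum_{i=n}^{n+m-1}\mathbb E\gamma_i .$$

*Step 3: summation.* Let $\mathcal R=W_1(z_1)-N\pi^{\rm LA}\ge0$. Sum (EC.13) over $n$. Each $\gamma_i$ is charged at most $L$ times, so
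$$\mathcal R\le CN+\frac C{\sqrt T}\sum_i\mathbb E\gamma_i=CN+\frac C{\sqrt T}\big(NR_T-W_1(z_1)+\mathcal R\big).$$
By Lemmas 2(a) and EC.1, $W_1^*\ge N\pi^{\rm PF}\ge N(R_T-C\sqrt T)$. For large $T$ it follows that
$$\mathcal R\le CN+C\,\frac{W_1^*-W_1(z_1)}{\sqrt T}.$$

For $z_1=\lfloor z_1^*\rfloor$, we have $W_1^*-W_1(z_1)\le C$. Therefore $N(\pi^{\rm PF}-\pi^{\rm LA})\le\mathcal R+C\le CN$.

For a prescribed $z_1\in\mathcal Z$, the benchmark's total profit is at most $W_1(z_1)$, and (EC.8) gives $W_1^*-W_1(z_1)\le CT$. The total gap is then at most $C(N+\sqrt T)$. ∎

**Proof of Proposition 1.** (a) Let $J_n$ be the value function of the unrelaxed partial-foresight problem. As in Lemma 2(a), removing one unit lowers $J_n$ by at most $r_2$.

Fix an online policy with profit $\pi$. Let $A_n\ge0$ be the largest increase in $V_n+J_{n+1}(z_{n+1})$ obtainable by reallocating cycle $n$ in hindsight. Telescoping the Bellman equation gives $N(\pi^{\rm PF}-\pi)\ge\sum_n\mathbb EA_n$. There are two ways to obtain a fixed gain:

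- If a request is rejected and stock remains, then $A_n\ge r_1+h-r_2>0$.
- If type 2 is rejected and type 1 is accepted, then $A_n\ge r_2-r_1$.

We may assume $\pi\ge\pi^{\rm PF}-1$, so the deficit is at most $C\sqrt T$. Choose $n$ uniformly at random. Since $y^n\ge(I^n-|D^n|)^+$, we have $\mathbb E(I^n-\mu T)^+\le C\sqrt T$. By Markov's inequality and the central limit theorem, demand in the first $T-1$ periods exceeds $I^n$ with probability at least a constant $p>0$.

If no type-1 request is accepted in those periods, then $\gamma_n\ge r_1(D_1^n-1)$. This event therefore has probability $O(T^{-1/2})$. So, with probability at least $p/2$, the policy has both rejected a request and accepted type 1 before the last period.

If stock remains at that point, an empty last period gives the first gain. Otherwise a type-2 arrival gives the second. Hence $\mathbb EA_n\ge1/C$.

(b) For a small $\eta\in(0,1/2]$, take
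$$\lambda_1=\lambda_2=\tfrac14,\quad L_1=L_2=1,\quad r_{11}=r_{22}=2,\quad r_{12}=r_{21}=2-\eta,\quad h_1=1,\quad h_2=\eta^2 .$$
The myopic rule serves as many type-$\ell$ requests as possible from resource $\ell$. Condition on its stock $I$ in any cycle.

If some $I_\ell\le T/4-8\sqrt T$, the expected deficit in that cycle is at least $8\eta\sqrt T$. Otherwise, with probability at least an absolute constant $p_0>0$, both demands are at most $T/4-9\sqrt T$, and then $y_1\ge\sqrt T$. Taking $\eta=p_0/8$ makes the deficit at least $8\eta\sqrt T$ under every replenishment policy.

For comparison, put $b_1=\lfloor T/4\rfloor$ and $b_2=\lceil T/4+\sqrt T/\eta\rceil$, and use base-stock levels $(2b_1,2b_2)$. In each cycle, serve $\min\{b_1,|D|\}$ requests from resource 1, giving priority to type 1. Serve up to $b_2$ of the rest from resource 2. This partial-foresight policy is feasible because its consumption $f_\ell$ never exceeds $b_\ell$. For large $T$, its expected costs per cycle are as follows.

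- At most $|D_1-b_1|$ requests use their inferior resource, at cost at most $\eta\sqrt T$.
- The inequality $(u-a)^+\le u^2/(4a)$ for $a>0$ gives $\mathbb E(|D|-b_1-b_2)^+\le\eta\sqrt T$. Lost sales thus cost at most $2\eta\sqrt T$.
- The expected leftover of resource $\ell$ is at most $2(b_\ell-\mathbb Ef_\ell)$. This is $o(1)$ for resource 1 and at most $2(\sqrt T/\eta+\eta\sqrt T+1)$ for resource 2. Holding costs are therefore at most $4\eta\sqrt T$.

The deficit is at most $7\eta\sqrt T$, so the gap is at least $\eta\sqrt T$. ∎
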